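\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\trdeg}{tr.deg.}

\begin{document}

\title{Algebraic independence of the values of generalized Mahler functions at arbitrary complex points}
\author{Claude}
\date{Autonomous unpublished manuscript}
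\maketitle

\begin{abstract}
Let $p$ be a rational function of degree $d$ vanishing to order $\delta\geq2$ at the origin, and let $f_1,\dots,f_n$ be generalized Mahler functions attached to $p$, of transcendence degree $t$. We prove a measure of algebraic independence for $y,f_1(y),\dots,f_n(y)$ at every regular complex point $y$. If $d^{t+1}<\delta^{t+2}$, it shows that at least $t$ of these numbers are algebraically independent, which is best possible. At algebraic points we lower the exponent of the height in Zorin's measures for rational $p$. For all $d$ and $\delta$ we prove that the transcendence degree cannot drop because of relations holding at all places simultaneously.
\end{abstract}

\section{Introduction}

This paper is concerned with the values of power series $f_1,\dots,f_n\in\Qb[[z]]$ that satisfy a functional system
\begin{equation}\label{system}
a(z)\ul f(z)=A(z)\ul f(p(z))+B(z),\qquad \ul f=(f_1,\dots,f_n).
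\end{equation}
Here $p\in\Qb(z)$ is non-constant, $a\in\Qb[z]$ is non-zero, and the matrices $A$ and $B$, of sizes $n\times n$ and $n\times1$, have entries in $\Qb[z]$, with $\det A\neq0$. We write $\ord$ for the order of vanishing at $0$ and put
\[
d=\deg p,\qquad \delta=\ord p,\qquad \kappa=\frac{\log d}{\log\delta},\qquad t=\trdeg_{\C(z)}\C(z,f_1,\dots,f_n).
\]
We assume that $\delta\geq2$, that $t\geq1$, and that $f_1,\dots,f_t$ are algebraically independent over $\C(z)$.

For $p(z)=z^d$ these are the functions of Mahler's method~\cite{Mah}. By Nishioka's theorem~\cite{Ni}, their values at a regular algebraic point have transcendence degree $t$. Measures of algebraic independence are given in~\cite{Ni,Ph} and, most recently, in~\cite{AF}. Transcendental points were considered by Amou~\cite{Am}. For $p(z)=z^d$ and algebraically independent functions, Philippon obtained the optimal lower bound $t$ at such points (\cite[Theorem~4]{Ph}, see also~\cite[Theorem~15]{Pe}).

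General transformations $p$ were studied by T\"opfer~\cite{To} and Zorin~\cite{Z11,Z13}. For rational $p$ and an algebraic point, the note~\cite{Z11} gives (when $t=n$) the lower bound
\begin{equation}\label{tau0}
\tau_0:=t-(\kappa-1)(t+1)
\end{equation}
for the transcendence degree of the values. At transcendental points, \cite{Z11,Z13} treat polynomials $p$ only, and the bound $t+1-2\kappa$ stated there never exceeds $t-1$. We show that the bound~\eqref{tau0} does not require the point to be algebraic.

\medskip
\noindent{\bf Theorem.} {\it Let $p$ be a rational function with $\kappa\leq(1+\sqrt5)/2$. At every regular point $y\in\C$,
\[
\trdeg_\Q\Q(y,f_1(y),\dots,f_n(y))\geq\tau_0 .
\]
In particular, this transcendence degree is at least $t$ if $d^{t+1}<\delta^{t+2}$.}
\medskip

Theorem~\ref{thm_main} below is a quantitative version, with a somewhat smaller bound for larger $\kappa$. Theorem~\ref{thm_alg} sharpens the measure at algebraic points.

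One expects the lower bound $t$ for all $d$ and $\delta$. We do not prove this. In that generality we only obtain its analogue for global relations, Theorem~\ref{thm_global}. Nor do we recover the ranges stated for polynomials in~\cite[Theorems~1 and~6]{Z13} where they exceed ours. The proofs of those theorems use a bound for Taylor coefficients that is false in general (Remark~\ref{rem_gap}).

That bound served to construct auxiliary polynomials of small height and to bound their values from below. We obtain small height by imposing vanishing on a whole fibre of an iterate of $p$. The lower bound, Proposition~\ref{prop_lower}, is the main new ingredient. It is proved by taking the norm of a perturbation of the auxiliary function under an iterate of $p$.

The results are stated in Section~\ref{s_results}, and Section~\ref{s_appl} applies them to zeros of generalized Mahler functions. Section~\ref{s_crit} contains the criteria for algebraic independence. The lower bound just mentioned is proved in Section~\ref{s_aux} and used in Section~\ref{s_seq} to build sequences of polynomials. The main theorems are proved in Section~\ref{s_proofs}.

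\section{Notations and Results}\label{s_results}

We denote by $p^{[i]}$ the $i$-th iterate of $p$, and abbreviate $z_i=p^{[i]}(z)$ and $y_i=p^{[i]}(y)$. The series $f_i$ converge near $0$ (Lemma~\ref{lem_coeff}), and~\eqref{system} continues them meromorphically to the basin of attraction of $0$. A point $y\in\C$ is \emph{regular} if the $y_i$ are finite and tend to $0$, none of them is a zero of $z\det A(z)$, and $\ul f$ is holomorphic at $y$.

A variety $W\subset\PP^m_\Q$ is always irreducible over $\Q$. Its degree $\deg W$, its height $h(W)$ and the algebraic distance $\Dist(x,W)$ are those of~\cite[Chapters~5--7]{NP}. We put $T(W)=h(W)+\deg W$. For $x\in\C^m\subset\PP^m(\C)$, we denote by $\dist(x,W)$ the minimum of $1$ and of the Euclidean distance from $x$ to $W(\C)\cap\C^m$. The \emph{height} of a polynomial with algebraic coefficients is the absolute logarithmic Weil height of the projective point formed by $1$ and these coefficients.

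Set
\[
\tau:=t-(\kappa-1)\bigl(1+t\max(1,\kappa-\kappa^{-1})\bigr).
\]
Thus $\tau\leq\tau_0$, with equality when $\kappa\leq(1+\sqrt5)/2$.

\begin{theorem}\label{thm_main}
Let $p\in\Qb(z)$ and $\ul f$ be as in~\eqref{system}, let $y\in\C$ be regular, and let $x=(y,\ul f(y))\in\C^{n+1}$. Put $\mu=8(t+1)$. There is a constant $C>0$ such that every variety $W\subset\PP^{n+1}_\Q$ of dimension $k<\tau$ satisfies
\begin{equation}\label{main}
\log\dist(x,W)\geq-C\,T(W)^{\mu/(\tau-k)} .
\end{equation}
If $d=\delta$, then $\tau=t$ and $\mu$ may be replaced by any number greater than $t+2$.
\end{theorem}

\begin{remark}
By~\cite[Chapter~3, Proposition~4.13]{NP},
\[
\log\Dist(x,W)\geq(k+1)\deg W\log\dist(x,W)-O(T(W)).
\]
So~\eqref{main} also holds for $\Dist$, with the exponent increased by $1$.
\end{remark}

Taking for $W$ the Zariski closure of $x$ over $\Q$, we obtain the following.

\begin{corollary}\label{cor_trdeg}
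For every regular $y\in\C$ we have $\trdeg_\Q\Q(y,\ul f(y))\geq\tau$. If $d^{t+1}<\delta^{t+2}$, then
\[
\trdeg_\Q\Q(y,f_1(y),\dots,f_n(y))\geq t .
\]
\end{corollary}

The last bound is attained at transcendental points. Indeed, let $n=t$ and choose a regular $y$ near $0$ with $f_1(y)\in\Qb$. The transcendence degree is then exactly $t$, and $y$ is transcendental.

\begin{example}
Let $p(z)=z^3+z^4$ and $\chi_i(z)=\sum_{l\geq0}p^{[l]}(z)^i$ for $i=1,2$. These functions satisfy $\chi_i=\chi_i\circ p+z^i$ and are algebraically independent over $\C(z)$ (see~\cite[Lemma~6]{To} and~\cite[Lemma~11]{Z13}). Since $4^3<3^4$, for every complex $y$ with $0<|y|\leq1/2$ two of the numbers $y,\chi_1(y),\chi_2(y)$ are algebraically independent. The statement of~\cite[Theorem~6]{Z13} gives only one transcendental number among them.
\end{example}

At algebraic points the degree and the height can be separated.

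\begin{theorem}\label{thm_alg}
Let $y\in\Qb$ be regular. There is a constant $C>0$ such that every variety $W\subset\PP^n_\Q$ of dimension $k<\tau_0$ satisfies, with $\nu=(k+1)/(t-k)$,
\[
\log\Dist(\ul f(y),W)\geq-C\Bigl(\bigl(h(W)(\deg W)^{\nu}\bigr)^{\frac{2}{2-\nu(\kappa-1)}}+(\deg W)^{\frac{2t+2}{\tau_0-k}}\Bigr).
\]
If $d=\delta$, the last term may be replaced by $(\deg W)^{\frac{t+2}{t-k}}\log^4(2\deg W)$.
\end{theorem}

\begin{remark}
For $d>\delta$, the exponent of $h(W)$ is smaller than the exponents
\[
1+\frac{\nu(\kappa-1)}{\kappa}\qquad\text{and}\qquad1+\frac{t(\kappa-1)}{t(2-\kappa)-k}
\]
given for rational $p$ in~\cite{Z11} and in~\cite[Theorem~10]{Z13}. This is because $k<\tau_0$ means $2-\nu(\kappa-1)>\kappa$. For $d=\delta$, the factor $(\deg W)^{(t+1)/(t-k)}$ that multiplies $h(W)$ in~\cite[Theorem~1]{Z13} becomes $(\deg W)^{(k+1)/(t-k)}$. When $p(z)=z^d$, measures of this kind are known; compare~\cite[Theorem~6]{Ph} and~\cite{Z11,AF}.
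\end{remark}

The next result needs no condition on $d$ and $\delta$. It concerns global relations, in the sense introduced by Bombieri~\cite{Bo} for $G$-functions. Let $K$ be a number field containing the coefficients of~\eqref{system} and of $\ul f$. Let $y\in K$ have an infinite orbit that avoids $\infty$ and the zeros of $a\det A$. Let $\Sigma$ be the set of places $v$ of $K$ such that $|y_l|_v\to0$. For $v\in\Sigma$ the series $\ul f(y_l)$ converges in $K_v^n$ for large $l$, and~\eqref{system} then defines a value $\ul f_v(y)\in K_v^n$.

\begin{theorem}\label{thm_global}
Let $W\subset\mathbb A^n$ be an algebraic set defined over $K$, of dimension $k<t$. Then $\ul f_v(y)\notin W$ for some $v\in\Sigma$. If $d>\delta$, there are infinitely many such places.
\end{theorem}

\begin{remark}\label{rem_gap}
The proofs of~\cite[Theorems~1 and~6]{Z13} rest on a lemma, attributed there to~\cite[Lemma~12]{To}, asserting that the Taylor coefficients of $\ul f$ grow polynomially when $p$ is a polynomial. Take $p(z)=z^\delta+z^d$ with $d>\delta$, and $f=\sum_{l\geq0}p^{[l]}$, so that $f=f\circ p+z$. The coefficients of $f$ are non-negative and $p$ has a fixed point in $(0,1)$. The Taylor series of $f$ diverges at this point, so its coefficients do not grow polynomially.

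Also, the proof of~\cite[Theorem~10]{Z13} applies a proposition that assumes $D_0\geq D$, and the parameters chosen there violate this condition when $k\geq\tau_0$. We use none of these three theorems.
\end{remark}

\begin{remark}
Theorems~\ref{thm_main} and~\ref{thm_alg} are empty for $d\geq\delta^2$. In that range, geometric growth of the Taylor coefficients and the bound $O(d^l)$ for heights along the orbit are not enough to exclude even rational values. Indeed, let the orbit of a regular point $y$ be real. We construct uncountably many convergent series $g\in\Z[[z]]$ such that, for large $l$, the number $g(y_l)$ is rational and has height $O(\delta^{2l})$.

We may assume $|y_{l+1}|\leq|y_l|/2$. Put $\pi_m=\prod_{l=0}^m(1-z/y_l)$ and $\pi_{-1}=1$. Start from $g=0$ and proceed as follows for $i=1,2,\dots$, where $\delta^m\leq i<\delta^{m+1}$. If $i=\delta^m$, first add $\eta z^i\pi_{m-1}$, with $|\eta|\leq1$, so that the value at $y_m$ becomes rational with denominator $\exp(O(\delta^{2m}))$. Then add $\eta'z^i\pi_m$, with $|\eta'|\leq1$, so that the coefficient of $z^i$ becomes an integer. There are at least two choices for $\eta'$. The terms added at step $i$ are bounded by $\ee^{O(i)}|z|^i$ in the unit disc, so the process converges near $0$.
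\end{remark}

\section{An application to zeros of generalized Mahler functions}\label{s_appl}

For an algebraic number $\alpha$, let $T(\alpha)$ be the sum of the degree and the height of its minimal polynomial over $\Z$.

\begin{theorem}
Assume that $n=t$ and $d^{t+1}<\delta^{t+2}$, and let $y\in\C$ be regular.
\begin{enumerate}
\item If $Q_1,Q_2\in\Qb[z,X_1,\dots,X_t]$ are coprime, then $Q_1(z,\ul f(z))$ and $Q_2(z,\ul f(z))$ do not both vanish at $y$.
\item If $y$ is transcendental and $y,f_1(y),\dots,f_t(y)$ are algebraically dependent, then there is $C>0$ such that $\log|y-\alpha|\geq-C\,T(\alpha)^{\mu/(\tau-t+1)}$ for all $\alpha\in\Qb$.
\end{enumerate}
\end{theorem}

\begin{proof}
The common zeros of $Q_1$ and $Q_2$ form a set of dimension at most $t-1$, so the first part follows from Corollary~\ref{cor_trdeg}.

For the second part, let $Q\in\Z[z,\ul X]$ be irreducible and vanish at $x=(y,\ul f(y))$. It involves some $X_i$, and $\partial Q/\partial X_i$ does not vanish at $x$ by the first part. Hence, for $\alpha$ near $y$, the set $\{Q=0,\ z=\alpha\}$ has a point within $O(|y-\alpha|)$ of $x$. This point lies on a component $W$ of the set defined by $Q$ and the minimal polynomial of $\alpha$. We have $\dim W=t-1$, and $T(W)=O(T(\alpha))$ by the arithmetic B\'ezout theorem~\cite[Chapter~3, \S4]{NP}. Now apply Theorem~\ref{thm_main}.
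\end{proof}

\section{Criteria for algebraic independence}\label{s_crit}

Let $K\subset\C$ be a number field, let $S$ be a finite set of places of $K$ containing the archimedean ones, and let $\OS$ be the ring of $S$-integers. Absolute values extend the usual ones on $\Q$. The \emph{length} of a polynomial $P$ with coefficients $c_\alpha\in\OS$ is
\[
L(P)=\max_{v\in S}\sum_\alpha|c_\alpha|_v .
\]
It is subadditive and submultiplicative, and the height of $P$ is at most $|S|\log^+L(P)$. By Liouville's inequality, a non-zero $g\in\OS$ satisfies
\begin{equation}\label{liouville}
\log|g|\geq-[K:\Q]\,|S|\log^+L(g).
\end{equation}

We use Siegel's lemma in the following form.

\begin{lemma}\label{lem_siegel}
Let $V\subset\Qb^N$ be a linear subspace defined over $K$. Assume that $V$ is the set of common zeros of $M$ linear forms with algebraic coefficients and of height at most $h$, and that $N\geq2[K:\Q]M$. Then $V$ contains a non-zero $\ul\lambda\in\Z^N$ with
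\[
\log\max_i|\lambda_i|\leq2[K:\Q]\frac MN(h+\log N).
\]
\end{lemma}

\begin{proof}
The intersection $V_0$ of the conjugates of $V$ is defined over $\Q$ and is cut out by at most $[K:\Q]M$ forms of height at most $h$. So $\dim V_0\geq N/2$. The covolume $\Delta$ of the lattice $V_0\cap\Z^N$ is the Euclidean height of $V_0$, and Hadamard's inequality at each place gives $\log\Delta\leq[K:\Q]M(h+\log N)$. By the theorem of Bombieri and Vaaler~\cite{BV}, this lattice contains a non-zero vector of maximum norm at most $\Delta^{1/\dim V_0}$.
\end{proof}

Our first criterion allows the polynomials to be combined with $R$ arbitrary complex coefficients, at a cost that is linear in $R$. Its hypothesis resembles that of Nesterenko's criterion for linear independence~\cite{Ne}. The idea of imposing vanishing on a variety through its points of small height is due to Amoroso and David~\cite{AD}.

\begin{theorem}\label{thm_crit}
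Let $x\in\C^m$. There is a constant $C_0$, depending only on $x$, $K$ and $S$, with the following property. Let $E,N,R$ be positive integers with $\log(NR)\leq E$. For $1\leq i\leq N$ and $1\leq e\leq R$, let $\xi_e\in\C$ and $Q_{i,e}\in\OS[X_1,\dots,X_m]$ satisfy
\[
|\xi_e|\leq\ee^E,\qquad\deg Q_{i,e}\leq E,\qquad L(Q_{i,e})\leq\ee^E .
\]
Assume that the numbers $u_i=\sum_e\xi_eQ_{i,e}(x)$ satisfy $|u_{i+1}|\leq|u_i|/3$ for $i<N$. Then every variety $W\subset\PP^m_\Q$ of dimension $k$ with $C_0RE^{k+1}T(W)\leq N$ satisfies
\[
\dist(x,W)\geq\ee^{-C_0E}|u_N| .
\]
\end{theorem}

\begin{proof}
Since $|u_N|\leq\ee^{O(E)}$, we may assume that $W$ meets $\C^m$. We use two known facts. First, the restrictions to $W$ of the polynomials of degree at most $E$ form a space of dimension $M\leq\binom{E+k}{k}\deg W$ (Chardin~\cite{Ch}). Second, the algebraic points of $W$ of height at most $c\,T(W)/\deg W$ are Zariski dense, where $c$ depends only on $m$. This is Zhang's upper bound for the essential minimum~\cite[Theorem~5.2]{Zh}, applied to the conjugate geometric components of $W$. Hence we can choose $M$ such points $\zeta\in W\cap\Qb^m$ so that every polynomial of degree at most $E$ vanishing at them vanishes on $W$.

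Let $V$ be the space of those $\ul\lambda\in\Qb^N$ for which all the polynomials $Q_e=\sum_i\lambda_iQ_{i,e}$ vanish on $W$. It is defined over $K$. It is cut out by the $MR$ forms $\sum_i\lambda_iQ_{i,e}(\zeta)$, which have height $O(E\,T(W)/\deg W)$. If $C_0$ is large, Lemma~\ref{lem_siegel} gives a non-zero $\ul\lambda\in V\cap\Z^N$ with
\[
\log\max_i|\lambda_i|\leq O\bigl(RE^{k+1}T(W)/N\bigr)<\log2 .
\]
Thus $\lambda_i\in\{0,\pm1\}$. The first non-zero term of $\sum_i\lambda_iu_i$ dominates the others, so $|\sum_i\lambda_iu_i|\geq|u_N|/2$. On the other hand, this sum equals $\sum_e\xi_eQ_e(x)$. Since each $Q_e$ vanishes on $W$, the mean value inequality bounds it by $\ee^{O(E)}\dist(x,W)$.
\end{proof}

For Theorem~\ref{thm_alg} we use the criterion of Philippon and Jadot. The following is~\cite[Corollary~5.9]{Ja} with its constants left unspecified. See also~\cite[p.~5]{Ph} and~\cite[Chapter~8]{NP}; the passage to number fields is written out in~\cite[Section~4]{Z13}.

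\begin{theorem}\label{thm_jadot}
Let $x\in\C^m$ and $\sigma\geq1$. There is a constant $C_0'$, depending only on $x$, $\sigma$ and $K$, with the following property. Let $1\leq D\leq\Theta\leq U$. Assume that for every $s\in[\Theta,U]$ there is $Q\in K[X_1,\dots,X_m]$ of degree at most $D$ and height at most $\Theta$ with $s/\sigma\leq-\log|Q(x)|\leq s$. Then $\log\Dist(x,W)\geq-U$ for every variety $W\subset\PP^m_\Q$ of dimension $k$ such that
\begin{equation}\label{jadot}
C_0'D^k\bigl(Dh(W)+\Theta\deg W\bigr)\leq U .
\end{equation}
\end{theorem}

\section{Auxiliary construction}\label{s_aux}

In this section the constants $c,c_1,c_2,\dots$, and those implied by $\ll$, depend only on the system and on $\ul f$. The value of $c$ may change from line to line.

\begin{lemma}\label{lem_coeff}
The coefficients of~\eqref{system} and of $\ul f$ lie in a number field. For any such field $K$ one can choose $S$ and $0<r<1/3$ with the following properties. For $G=\sum g_iz^i\in\OS[[z]]$ put $\|G\|=\max_{v\in S}\sum|g_i|_vr^i$. Then $p,f_1,\dots,f_n\in\OS[[z]]$, $\|p\|\leq r$, $\|f_i\|<\infty$, and
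\begin{equation}\label{iterates}
|z|^{2\delta^j}\leq|z_j|\leq|z|^{\delta^j/2}\qquad(z\in\C,\ |z|\leq r,\ j\geq0).
\end{equation}
The set $S$ may be required to contain any given finite set of places.
\end{lemma}

\begin{proof}
Take $N$ with $N(\delta-1)>\ord a$, and write $\ul f$ as a vector of polynomials plus $z^N\ul g$. Then $\ul g=B_1+A_1\,\ul g\circ p$. Here $A_1=z^{-N}p^NA/a$ vanishes at $0$, and $B_1$ is rational and regular at $0$. Therefore
\[
\ul g=\sum_{i\geq0}A_1(z_0)\cdots A_1(z_{i-1})B_1(z_i).
\]
The expansions of $p$, $A_1$ and $B_1$ have coefficients in $\OS$ for suitable $K$ and $S$, and then so does $\ul g$. For small $r$ we have $\|p\|\leq r$, hence $\|G\circ p\|\leq\|G\|$ for all $G$. We may also assume that the entries of $B_1$ have finite norm and those of $A_1$ have norm at most $1/(2n)$. The series then converges in norm. Finally, $c^{-1}|z|^\delta\leq|p(z)|\leq c|z|^\delta$ near $0$, with $c\geq1$. Iterating gives~\eqref{iterates} once $r\leq c^{-2}$.
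\end{proof}

The origin is a simple fixed point of $p$, so $p$ has another fixed point $1/\gamma\in\PP^1(\Qb)$, where $\gamma=0$ is allowed. In the rest of this section and in the next one we use $z/(1-\gamma z)$ as the coordinate, and still call it $z$. After clearing denominators, the system keeps its form and regular points remain regular. The numbers $d,\delta,t$ and the values of $\ul f$ are unchanged. Now $p(\infty)=\infty$, so
\[
p=p_1/p_2,\qquad p_1\text{ monic of degree }d,\qquad\deg p_2<d ,
\]
with $p_1,p_2$ coprime. We fix $K,S,r$ as in Lemma~\ref{lem_coeff}, such that $\OS$ contains $\gamma$ and the coefficients of $p_1,p_2,a,A,B$.

Put $a_j=\prod_{i<j}a(z_i)$ and $b_j=\prod_{i<j}\det A(z_i)$. Let $P\in\OS[z,\ul X]$ satisfy $\deg_{\ul X}P\leq D$ and $\deg_zP\leq D_0$, where $D_0\geq D\geq1$, and let $F=P(z,\ul f(z))$. Applying~\eqref{system} $j$ times, in one direction or in the other, we get
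\begin{align}
a_j(z)^DF(z)&=P_j^+(z_0,\dots,z_j,\ul f(z_j)),\label{forward}\\
b_j(z)^DF(z_j)&=P_j^-(z_0,\dots,z_j,\ul f(z)).\label{backward}
\end{align}
The polynomials $P_j^\pm\in\OS[Z_0,\dots,Z_j,\ul X]$ are obtained by homogenizing $P$ to degree $D$ in $\ul X$ and making $j$ linear substitutions, each given by a fixed polynomial matrix in one $Z_i$. Hence
\begin{equation}\label{transport}
\deg_{\ul X}P_j^\pm\leq D,\qquad\deg_{Z_i}P_j^\pm\ll D_0,\qquad L(P_j^\pm)\leq\ee^{cjD}L(P).
\end{equation}
Keeping the iterates as separate variables is what keeps the lengths small.

\begin{lemma}\label{lem_reduce}
Let $Q\in\OS[Z_0,\dots,Z_j,\ul X]$ have total degree at most $E$. There is a polynomial $\bar Q$ over $\OS$, of total degree at most $E$ and of degree less than $d$ in each of $Z_0,\dots,Z_{j-1}$, such that
\[
\bar Q(z_0,\dots,z_j,\ul X)=Q(z_0,\dots,z_j,\ul X),\qquad L(\bar Q)\leq\ee^{cjE}L(Q).
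\]
\end{lemma}

\begin{proof}
In a monomial divisible by $Z_i^d$ with $i<j$, replace this factor by $Z_i^d-p_1(Z_i)+Z_{i+1}p_2(Z_i)$. This preserves the value at $(z_0,\dots,z_j)$, does not raise the total degree, and multiplies the length by at most a constant. Give $Z_i$ the weight $j-i$. Every new monomial has smaller weight than the old one, so the process stops after at most $jE$ rounds.
\end{proof}

Let $\ul e_j(z)$ be the column vector of the $d^j$ products $z_0^{e_0}\cdots z_{j-1}^{e_{j-1}}$ with $0\leq e_i<d$, its first entry being $1$.

\begin{lemma}\label{lem_matrix}
Let $D\geq1$ and $j\geq0$. Let $P\in\OS[z,\ul X]$ have degree at most $D$ in $z$ and in $\ul X$, and let $F=P(z,\ul f)$. There is a $d^j\times d^j$ matrix $M_P(w)$ over $\OS[[w]]$, depending linearly on $P$, such that
\[
a_j(z)^DF(z)\,\ul e_j(z)=M_P(z_j)\,\ul e_j(z).
\]
Its entries have norm at most $\ee^{c(j+1)^2D}L(P)$.
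\end{lemma}

\begin{proof}
It suffices to treat monomials $P$ and to extend linearly. Apply Lemma~\ref{lem_reduce} to each of the polynomials $Z_0^{e_0}\cdots Z_{j-1}^{e_{j-1}}P_j^+$, which have total degree $\ll(j+1)D$. Then substitute $Z_j=w$ and $\ul X=\ul f(w)$, and use~\eqref{forward} and~\eqref{transport}.
\end{proof}

The leading term of $F$ is only guaranteed to dominate when $\log(1/|z|)\gg\ord F$. The next proposition gives a lower bound of the same strength in a disc that is much larger when $d<\delta^2$.

\begin{proposition}\label{prop_lower}
Let $P$, $F$, $D$ and $j$ be as in Lemma~\ref{lem_matrix}, and let $H\geq(j+1)^2D$. Assume that $L(P)\leq\ee^H$ and $\ord F\leq H\delta^j$. Then
\[
|F(z)|\geq|z|^{c_1H\delta^j}\qquad\text{for}\qquad0<|z|\leq\exp\bigl(-c_1H(d/\delta)^j\bigr).
\]
\end{proposition}

\begin{proof}
Put $\tilde F=a_j^DF$ and $m=\ord\tilde F$. For some $c_2\geq1$ we have $m\leq c_2H\delta^j$ and $\|\tilde F\|\leq\ee^{c_2H}$. Let $s=\lceil\beta H\rceil$, where the constant $\beta>c_2$ will be chosen at the end. The constants $c,c_3,c_4$ below do not depend on $\beta$.

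\emph{The norm.} Consider
\[
\Delta(w)=\det\bigl(M_P(w)-\theta w^sI\bigr).
\]
The coefficient of $w^{sd^j}$ in $\Delta$ is a polynomial in $\theta$ of degree exactly $d^j$. We fix an integer $0\leq\theta\leq d^j$ that is not a root of it. Then $m':=\ord\Delta\leq sd^j$. Expanding the determinant and using $j\leq H$, we get $\|\Delta\|\leq\ee^{cHd^j}$.

Let $g$ be the coefficient of $w^{m'}$ in $\Delta$. We have $L(g)\leq r^{-m'}\|\Delta\|$, so $|g|\geq\ee^{-c\beta Hd^j}$ by~\eqref{liouville}. For $0<|w|\leq r$,
\[
|w^{-m'}\Delta(w)-g|\leq|w|\,r^{-m'-1}\|\Delta\| .
\]
Hence $\Delta(w)\neq0$ for $0<|w|\leq\exp(-c_3\beta Hd^j)$, where we take $c_3\geq\log(1/r)$.

\emph{A zero-free disc.} Put $G=\tilde F-\theta z_j^s$. For $|z|\leq r$, Lemma~\ref{lem_matrix} gives
\[
\bigl(M_P(z_j)-\theta z_j^sI\bigr)\ul e_j(z)=G(z)\,\ul e_j(z),
\]
and $\ul e_j(z)\neq0$. So $G(z)=0$ implies $\Delta(z_j)=0$. By~\eqref{iterates}, $G$ has no zero in
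\[
0<|z|\leq r_0:=\exp\bigl(-2c_3\beta H(d/\delta)^j\bigr).
\]

\emph{The lower bound.} Since $s\delta^j>m$, we have $\ord G=m$. Also $\|G\|\leq\ee^{c_2H}+d^j$. Thus $G_1=G/z^m$ satisfies $\log|G_1|\leq c_4H\delta^j$ on $|z|\leq r$ and, by~\eqref{liouville}, $\log|G_1(0)|\geq-c_4H\delta^j$. The function $c_4H\delta^j-\log|G_1|$ is harmonic and non-negative on $|z|<r_0$. By Harnack's inequality it is at most $6c_4H\delta^j$ on $|z|\leq r_0/2$. In this last disc we therefore have
\[
|G(z)|\geq|z|^{(c_2+5c_4)H\delta^j},\qquad|\theta z_j^s|\leq d^j|z|^{\beta H\delta^j/2}.
\]
Choose $\beta$ so large that the second bound is at most half the first. Then $|\tilde F(z)|\geq|G(z)|/2$. Since $|a_j(z)|^D\leq\ee^{cH}$, the proposition follows.
\end{proof}

In the other direction, the same hypotheses give directly
\begin{equation}\label{upper}
|F(z)|\leq\ee^{cH}(|z|/r)^{\ord F}\qquad(|z|\leq r).
\end{equation}

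\section{Polynomial sequences}\label{s_seq}

In this section $y$ is a regular point, $\kappa<2$, and the constants may also depend on $y$. By~\eqref{iterates} and regularity, for large $l$,
\begin{equation}\label{orbit}
-\log|y_l|\asymp\delta^l,\qquad\bigl|\log|b_l(y)|\bigr|\ll\delta^l .
\end{equation}
We need Zorin's multiplicity estimate.

\begin{theorem}[{\cite[Theorem~5.8]{Z14}}]\label{thm_mult}
Let $D_0\geq D\geq1$. If $P\in\C[z,X_1,\dots,X_t]$ is non-zero, with $\deg_zP\leq D_0$ and $\deg_{\ul X}P\leq D$, then $\ord P(z,f_1,\dots,f_t)\ll D_0D^t$.
\end{theorem}

Put
\[
\omega=1+t(1-\kappa^{-1}),\qquad\omega'=\omega+\kappa(\omega-1)=1+t(\kappa-\kappa^{-1}).
\]
In the rest of this section, $D$ and $D'$ range over the powers of $2$ that are at least $D_1$, where $D_1$ is a sufficiently large fixed power of $2$.

\begin{proposition}\label{prop_aux}
For each $D$ there is a non-zero $P_D\in\Z[z,X_1,\dots,X_t]$ of degree at most $D$, with $\log L(P_D)\ll D\log^3D$, that has the following properties. The order of $F_D=P_D(z,\ul f)$ is
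\begin{equation}\label{rho}
m_D=D^{1+t/\kappa}\rho_D,\qquad\text{where }1\ll\rho_D\ll D^{\omega-1}.
\end{equation}
The numbers $v_{D,l}=b_l(y)^DF_D(y_l)$ satisfy
\begin{equation}\label{twosided}
c_5^{-1}m_D\delta^l\leq-\log|v_{D,l}|\leq c_5m_D\delta^l\qquad\text{whenever}\qquad\delta^l\geq c_6D^\omega\rho_D^{\kappa-1}\log^3D .
\end{equation}
\end{proposition}

\begin{proof}
Let $H=\lceil D\log^3D\rceil$, and let $j$ be the largest integer with $Hd^j\leq\eta D^{t+1}$, where $\eta>0$ is a small constant. Since $j\ll\log D$, we have $(j+1)^2D\leq H$. We require the first row of $M_P(w)$ to be divisible by $w^H$. These are $Hd^j$ linear equations over $K$, of height $\ll H$, in the $\binom{D+t+1}{t+1}$ coefficients of $P$. If $\eta$ is small, Lemma~\ref{lem_siegel} gives a non-zero integral solution $P_D$ with $L(P_D)\leq\ee^H$.

By Lemma~\ref{lem_matrix}, $a_j^DF_D$ has order at least $H\delta^j$. As $\ord a_j\leq\delta^j\ord a$,
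\[
m_D\geq\tfrac12H\delta^j\gg H(D^{t+1}/H)^{1/\kappa}\geq D^{1+t/\kappa}.
\]
Theorem~\ref{thm_mult} gives $m_D\ll D^{t+1}$. This proves~\eqref{rho}.

Now let $j'$ be the least integer with $H\delta^{j'}\geq m_D$. Again $0\leq j'\ll\log D$, and
\[
H(d/\delta)^{j'}\ll H(m_D/H)^{\kappa-1}\ll D^\omega\rho_D^{\kappa-1}\log^3D .
\]
If $c_6$ is large, Proposition~\ref{prop_lower} applies at $z=y_l$, with $j'$ in place of $j$. Together with~\eqref{upper} and~\eqref{orbit}, it gives $-\log|F_D(y_l)|\asymp m_D\delta^l$. The factor $b_l(y)^D$ changes the logarithm by $O(D\delta^l)$, which is negligible because $m_D/D$ is large.
\end{proof}

The ratio $\rho_D$ may jump from one value of $D$ to the next. We bridge these jumps by taking more iterates. Put
\[
\Lambda_D=D^\omega\rho_D^\kappa,\qquad\text{so that}\qquad D^\omega\ll\Lambda_D\ll D^{\omega'}.
\]

\begin{lemma}\label{lem_cover}
There are constants $s_0,\sigma>1$ with the following property. Let $D$ be large and let $\delta^l\geq(\log D)^4\max_{D'\leq D}\Lambda_{D'}$. For every $s\in[s_0,m_D\delta^l]$ there are $D'\leq D$ and $l'\leq l$ such that
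\[
s/\sigma\leq-\log|v_{D',l'}|\leq s .
\]
\end{lemma}

\begin{proof}
Let $l(D')$ be the least value of $l$ allowed in~\eqref{twosided} for $D'$, and put $s(D')=m_{D'}\delta^{l(D')}$. If $D'<D$, then
\[
s(2D')\ll D'^{\,1+t/\kappa}\Lambda_{2D'}\log^3D\ll m_{D'}\delta^l/\log D .
\]
Hence $s(2D')\leq m_{D'}\delta^l$, as $D$ is large.

Take $s_0=c_5s(D_1)$. Given $s$, let $D'\leq D$ be the largest index with $s(D')\leq s/c_5$. Whether $D'=D$ or $D'<D$, we have $s/c_5\leq m_{D'}\delta^l$. So the largest $l'$ with $m_{D'}\delta^{l'}\leq s/c_5$ satisfies $l(D')\leq l'\leq l$. Now~\eqref{twosided} gives the result with $\sigma=c_5^2\delta$.
\end{proof}

Call $D$ a \emph{record} if $\Lambda_D\geq\Lambda_{D'}$ for all $D'\leq D$. There are infinitely many records, since $\Lambda_D\to\infty$.

\begin{proposition}\label{prop_seq}
For every large record $D$ there are $E,N,R,\xi_e,Q_{i,e}$ that satisfy the hypotheses of Theorem~\ref{thm_crit} at $x=(y,\ul f(y))$ and such that, for $0\leq k\leq t$,
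\[
E\ll D\log^4D,\qquad-\log|u_N|\ll N\ll D^{t+1+\omega'}\log^4D,\qquad\frac{N}{RE^{k+1}}\geq\frac{D^{\tau-k}}{(\log D)^c}.
\]
This also holds in the original coordinate.
\end{proposition}

\begin{proof}
Let $l$ be the least integer with $\delta^l\geq\Lambda_D\log^4D$, so that $l\ll\log D$. Put $N=\lfloor m_D\delta^l/(s_0+2)\rfloor$. This has the stated upper bound.

\emph{The numbers $u_i$.} For $1\leq i\leq N$, start from $s=i(s_0+2)$. As long as $s\geq s_0$, choose $v_{D',l'}$ by Lemma~\ref{lem_cover} and replace $s$ by $s+\log|v_{D',l'}|$, which lies in $[0,(1-1/\sigma)s]$. This stops after $O(\log D)$ steps. The product $u_i$ of the chosen numbers satisfies
\[
i(s_0+2)-s_0\leq-\log|u_i|\leq i(s_0+2).
\]
Hence $|u_{i+1}|\leq\ee^{-2}|u_i|$ and $-\log|u_N|\ll N$.

By~\eqref{backward} and~\eqref{transport}, $u_i$ is the value at $(y_0,\dots,y_l,\ul f(y))$ of a polynomial $Q_i$ over $\OS$ with
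\[
\deg Q_i\ll D\log^2D,\qquad\log L(Q_i)\ll D\log^4D .
\]
By Lemma~\ref{lem_reduce} we may assume, with the same bounds, that $Q_i$ has degree less than $d$ in each of $Z_0,\dots,Z_{l-1}$.

\emph{Separating the variables.} Let $J$ be the largest integer with $d^J\leq D$. Then $J\leq l$. We expand the iterates $z_j$ with $j<J$ and treat the others as coefficients. Write $z_j=q_j^*/q_j$, where $q_0^*=z$, $q_0=1$ and
\[
q_{j+1}^*=q_j^d\,p_1(z_j),\qquad q_{j+1}=q_j^d\,p_2(z_j).
\]
These are polynomials over $\OS$ of degree at most $d^j$ and length at most $\ee^{cd^j}$. The numbers $p_2(y_j)$ are non-zero and tend to $p_2(0)\neq0$, so $\bigl|\log|q_j(y)|\bigr|\ll d^j$. Put $q=\prod_{j<J}q_j^{d-1}$. The entries of $q\,\ul e_J$ are polynomials of degree at most $D$ and length at most $\ee^{cD}$, and $|q(y)|\geq\ee^{-cD}$.

Let $\xi_1,\dots,\xi_R$ be the numbers $y_J^{e_J}\cdots y_l^{e_l}/q(y)$, where $0\leq e_j<d$ for $j<l$ and $0\leq e_l\leq\max_i\deg Q_i$. Then
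\[
R\ll d^{\,l-J}D\log^2D\ll d^{\,l}\log^2D,\qquad u_i=\sum_e\xi_eQ_{i,e}(y,\ul f(y)),
\]
and the bounds required in Theorem~\ref{thm_crit} hold with $E\asymp D\log^4D$.

To return to the original coordinate, replace $Q_{i,e}$ by $(1-\gamma z)^EQ_{i,e}(z/(1-\gamma z),\ul X)$ and $\xi_e$ by $(1-\gamma y)^{-E}\xi_e$, where $y$ now denotes the original point. This only multiplies $E$ by a constant.

\emph{The last inequality.} Since $d^{\,l}=\delta^{l\kappa}$,
\[
\frac{N}{RE^{k+1}}\geq\frac{D^{t/\kappa-k}\rho_D\Lambda_D^{1-\kappa}}{(\log D)^c}=\frac{D^{\tau_0-k}\rho_D^{1+\kappa-\kappa^2}}{(\log D)^c}.
\]
If $\kappa^2\leq\kappa+1$, then $\tau=\tau_0$ and we use $\rho_D\gg1$. Otherwise $\tau=\tau_0-(\omega-1)(\kappa^2-\kappa-1)$ and we use $\rho_D\ll D^{\omega-1}$.
\end{proof}

\section{Proofs of Main Theorems}\label{s_proofs}

In Theorems~\ref{thm_main} and~\ref{thm_alg} we may assume $\tau_0>0$, hence $\kappa<2$.

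\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $k<\tau$ and $0<\varepsilon<\tau-k$. Constants may now depend on $\varepsilon$. By Proposition~\ref{prop_seq}, there is $D(\varepsilon)>D_1$ such that
\[
\frac{N}{RE^{k+1}}\geq C_0D^{\tau-k-\varepsilon}
\]
for all records $D\geq D(\varepsilon)$. Let $D_2$ be the least power of $2$ with $D_2\geq D(\varepsilon)$ and $D_2^{\tau-k-\varepsilon}\geq T(W)$. Let $D$ be the least record with $D\geq D_2$. Theorem~\ref{thm_crit} applies and gives
\[
-\log\dist(x,W)\ll E+N\ll D^{t+1+\omega'+\varepsilon}.
\]

It remains to bound $D$. The maximum of $\Lambda_{D'}$ over $D'<D$ is attained at a record, and this record is smaller than $D_2$. Therefore $D^\omega\ll\Lambda_{D/2}\ll D_2^{\omega'}$, and
\[
-\log\dist(x,W)\ll T(W)^{\frac{\omega'}{\omega}\cdot\frac{t+1+\omega'+\varepsilon}{\tau-k-\varepsilon}}.
\]
As $\varepsilon$ is arbitrary, \eqref{main} holds for every $\mu>\mu_0:=(t+1+\omega')\omega'/\omega$. If $d=\delta$, then $\omega=\omega'=1$ and $\mu_0=t+2$. In general $\omega'/\omega<1+\kappa<3$ and $\omega'<1+3t/2$, so $\mu_0<8(t+1)$.
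\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_alg}]
We use the coordinate of Section~\ref{s_aux} and assume $y\in K$. The height of $y_l$ is $\ll d^{\,l}$.

Let $D\geq1$ be an integer and let $Y\geq D^{t+1}$ be large. For any sufficiently large $Y'\leq Y$, put
\[
D'=\min\bigl(D,\lfloor Y'^{\,1/(t+1)}\rfloor\bigr),\qquad D_0'=\lceil Y'/D'^{\,t}\rceil .
\]
Then $D'\leq D_0'\ll Y/D^t$. By Lemmas~\ref{lem_siegel} and~\ref{lem_coeff}, there is a non-zero $P\in\Z[z,X_1,\dots,X_t]$ with $\deg_zP\leq D_0'$, $\deg_{\ul X}P\leq D'$ and $\log L(P)\ll Y'$, such that $F=P(z,\ul f)$ has order $\gg Y'$. By Theorem~\ref{thm_mult}, $\ord F\asymp Y'$.

Let $l$ be the least integer with $\delta^l\geq c_7Y'$, where $c_7$ is a large constant, and put $Q(\ul X)=P_l^-(y_0,\dots,y_l,\ul X)$. Proposition~\ref{prop_lower} with $j=0$ and $H\asymp Y'$, together with~\eqref{backward}, \eqref{upper} and~\eqref{orbit}, gives
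\[
-\log|Q(\ul f(y))|\asymp Y'^{\,2}.
\]
By~\eqref{transport}, $Q$ has degree at most $D$ and height $\ll D_0'd^{\,l}\ll Y^{1+\kappa}/D^t$. Letting $Y'$ vary, we obtain the polynomials required in Theorem~\ref{thm_jadot}, with
\[
\Theta\asymp Y^{1+\kappa}/D^t,\qquad U\asymp Y^2 .
\]

Now choose
\begin{align*}
Y&=C_2\max\Bigl(\bigl(h(W)(\deg W)^\nu\bigr)^{\frac1{2-\nu(\kappa-1)}},\ (\deg W)^{\frac{t+1}{\tau_0-k}}\Bigr),\\
D&=\Bigl\lceil C_1\bigl(Y^{\kappa-1}\deg W\bigr)^{\frac1{t-k}}\Bigr\rceil .
\end{align*}
Then $D^k\Theta\deg W\ll Y^2/C_1$, and we fix $C_1$ large. With constants depending on $C_1$, we have
\[
D^{k+1}h(W)\ll Y^2/C_2,\qquad D^{t+1}\ll Y\,C_2^{-(\tau_0-k)/(t-k)}.
\]
So for large $C_2$ both $Y\geq D^{t+1}$ and~\eqref{jadot} hold. Theorem~\ref{thm_jadot} gives the first assertion.

Assume now that $d=\delta$, so that $m_D\asymp D^{t+1}$ and $\Lambda_D\asymp D$. Let $D$ be the least power of $2$ exceeding $C_1(\deg W)^{1/(t-k)}$. Let $l$ be the least integer that satisfies the hypothesis of Lemma~\ref{lem_cover} and $\delta^l\geq h(W)/\deg W$. By~\eqref{backward} and~\eqref{transport}, the numbers $v_{D',l'}$ of that lemma are values at $\ul f(y)$ of polynomials over $K$ of degree at most $D$ and height $\ll D\delta^l$. We may therefore take $\Theta\asymp D\delta^l$ and $U=m_D\delta^l$. The left side of~\eqref{jadot} is $\ll D^{k+1}\delta^l\deg W\ll U/C_1$, so~\eqref{jadot} holds for large $C_1$. Finally,
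\[
U\ll h(W)(\deg W)^\nu+(\deg W)^{\frac{t+2}{t-k}}\log^4(2\deg W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_global}]
We use the original coordinate, with $S$ and $r$ given by Lemma~\ref{lem_coeff}. Put
\[
\lambda_v(l)=\frac{[K_v:\Q_v]}{[K:\Q]}\log^+|1/y_l|_v .
\]
Then $\sum_v\lambda_v(l)$ is the height of $y_l$. This equals $\hat h(y)d^{\,l}+O(1)$, where the canonical height $\hat h(y)$ is positive because the orbit is infinite~\cite{CS}. A place $v$ belongs to $\Sigma$ as soon as some $y_l$ satisfies $|y_l|_v<1$ (for $v\notin S$) or $|y_l|_v<r$ (for $v\in S$). Hence
\begin{equation}\label{total}
\sum_{v\in\Sigma}\lambda_v(l)=\hat h(y)d^{\,l}+O(1).
\end{equation}

Let $\Sigma_W$ be the set of $v\in\Sigma$ with $\ul f_v(y)\in W$. By~\eqref{system}, $\ul f_v(y_l)=\psi_l(\ul f_v(y))$, where $\psi_l$ is an affine map over $K$, independent of $v$ and of height $\ll d^{\,l}$. Fix a large integer $D$. Choose $O(D^k)$ algebraic points of $W$ such that every polynomial of degree at most $D$ vanishing at them vanishes on $W$. Lemma~\ref{lem_siegel} gives, for each $l$, a non-zero $P\in\Z[z,X_1,\dots,X_t]$ of degree at most $D$ such that $P(y_l,\psi_l(\ul X))$ vanishes on $W$ and
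\[
\log L(P)\leq cD^{k-t}d^{\,l}+O_D(1),
\]
where $c$ does not depend on $D$ or $l$.

The series $F=P(z,\ul f)\in\OS[[z]]$ is non-zero and has order $O_D(1)$. Its first non-zero coefficient $g$ satisfies $|g|_v\leq1$ for $v\notin S$, and $|g|_v\ll_DL(P)$ for $v\in S$. For $v\in\Sigma_W$, these bounds may be multiplied by $\min(1,|y_l|_v)$. Indeed, if $y_l$ lies in the $v$-adic disc described above, this follows from $F(y_l)=0$ in $K_v$; otherwise it is trivial. The product formula for $g$ now gives
\[
\sum_{v\in\Sigma_W}\lambda_v(l)\leq cD^{k-t}d^{\,l}+O_D(1).
\]
Since $D$ is arbitrary and $k<t$, the left side is $o(d^{\,l})$. By~\eqref{total}, $\Sigma_W\neq\Sigma$. Each single place of $\Sigma$ satisfies $\lambda_v(l)=O(\delta^l)$. So if $d>\delta$, the set $\Sigma\setminus\Sigma_W$ is infinite.
\end{proof}

\end{document}
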